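# Continuum-Armed Bandits without the Smoothness: Optimal Regret for Almost Every Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic bandits with arms in $[0,1]^d$ whose mean-payoff function has unknown smoothness. In the worst case, the regret exponent tends to 1 as $d$ grows, and not knowing the smoothness costs a further power of the horizon $T$. We show that on Hölder spaces both obstacles come from a negligible set of functions. One strategy, with no tuning parameter, has regret $\sqrt T$ up to logarithmic factors against almost every Lipschitz function, and against almost every function of each Hölder space, in every dimension. Here "almost every" is meant in the sense of prevalence and refers to no prior. More generally, we compute the best almost-everywhere regret exponent in each Sobolev or Besov space with $1<p<\infty$ and $s>d/p$, and the same strategy attains all these exponents at once. For the Matérn space of index $\nu$, the exponent is $1/2$ if and only if $\nu\ge3/2$.

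## 1 Introduction

In a continuum-armed bandit problem, a player repeatedly picks a point of $[0,1]^d$ and receives a noisy value of an unknown function $f$ at that point. The regret is the payoff lost by not playing a maximizer of $f$ throughout. Keeping it small requires deciding how finely to search, and the right answer depends on how smooth $f$ is.

**Known smoothness.** On a ball of $s$-Hölder functions, the minimax regret is $T^{(s+d)/(2s+d)}$ up to logarithms [Kle04, KSU08, BMSS11, LWS21]. On a Sobolev or Besov ball, it is that of the smallest Hölder space containing the ball [Sin21]. The strategies behind these bounds take the smoothness as an input.

**Adaptation fails in the worst case.** Bubeck, Stoltz and Yu [BSY11] argued that a strategy should adjust to the environment it faces, and asked for a general theory of adaptation. They adapted to the Lipschitz constant of a function with bounded Hessian by estimating it in a first phase of uniform exploration. They suggested that this scheme should apply far more widely.

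For worst-case guarantees it does not. Locatelli and Carpentier [LC18] proved that no strategy is minimax optimal for two Hölder exponents, and Hadiji [Had19] computed the polynomial price to be paid. The known positive results put extra conditions on $f$. Examples are finitely many polynomial maxima [Bul15], near-optimality dimension zero [LC18] and, for contextual bandits, self-similarity [GMW22].

**How many environments are responsible?** The lower bounds use functions with a narrow bump hidden in a wide plateau. They do not say what can be achieved on the rest of the space. In finite dimension one would discard a Lebesgue-null set of environments. The translation-invariant analogue in a Banach space is prevalence [Chr72, HSY92]. We therefore ask what regret is achievable for almost every $f$ in a smoothness space, and whether the space has to be known.

**Links with average-case analyses.** Random functions can be much easier than the worst case. Brownian motion has few near-optimal points [GVM18] and admits nearly $\sqrt T$ regret [WTS20]. See [PW26, Wan26] for recent work on Gaussian processes, the latter with estimated covariance parameters. These results concern draws from a prior, whereas a prevalence statement must survive the addition of an arbitrary function of the space. It is thus closer to smoothed analysis [ST04], and our Lemma 3 adapts the isolation argument of [MVV87, BV06].

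Prevalent regularity in Sobolev spaces was studied with random wavelet series in [FJ06]. In nonparametric estimation, self-similarity is generic and reveals the smoothness [GN10], while classical estimators typically do no better than their worst-case rates [Fra13]. Bandits behave differently on this last point.

**Our contributions.** We give a formula for the optimal almost-everywhere exponent $\theta$. No strategy beats it, even one that knows the space (Theorem 1). A single two-phase strategy attains it in all spaces (Theorem 2). For instance:

| Space | Minimax exponent, space known | Almost-everywhere exponent, space unknown |
|---|---|---|
| Lipschitz | $(d+1)/(d+2)$ | $1/2$ |
| Hölder, any $s>0$ | $(s+d)/(2s+d)$ | $1/2$ |
| Matérn, $\nu\ge3/2$ | $(\nu+d)/(2\nu+d)$ | $1/2$ |
| Matérn, $\nu=1$ | $(d+1)/(d+2)$ | $7/13$ |
| Matérn, $\nu=1/2$ | $(2d+1)/(2d+2)$ | $(d+1)/(d+2)$ |

The constants in Theorem 2 depend on $f$, as they must in view of the minimax lower bounds. For Hölder exponents up to 2 we also prove a uniform, finite-time bound in the style of smoothed analysis (Theorem 3). Logarithmic factors are not optimized, and constants may grow exponentially or faster with $d$.

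**Outline of the paper.** Section 2 gives the setting, states the lower bound and analyzes a strategy that is given an exploration budget. Section 3 determines the budget that almost every function needs and shows how to learn it. The lower bound is proved in the appendix.

## 2 Setting and notation

Let $\mathcal X=[0,1]^d$ and let $f:\mathcal X\to\mathbb R$ be continuous. At round $t$ the player pulls $I_t\in\mathcal X$ and observes $f(I_t)$ plus an independent standard Gaussian noise. Our upper bounds use only sub-Gaussian tails, so they also cover payoffs in $[0,1]$. We write
$$f^\star=\max f,\qquad \Delta=f^\star-f,\qquad S_\varepsilon=\{\Delta\le\varepsilon\},\qquad R_T(f)=\mathbb E\sum_{t\le T}\Delta(I_t).$$
Strategies may depend on $T$. For a given strategy, $R_T$ is continuous for the uniform norm. On $\mathbb R^d$, $\|\cdot\|$ is the supremum norm and $|\cdot|$ the Euclidean norm. The value of $C$ may change from line to line.

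**Assumption 1.** The function $f$ lies in a Banach space $\mathcal F$ *of type $(s,p)$*. This means that $1\le p\le\infty$, $s>d/p$, and $B^s_{p,1}(\mathcal X)\subset\mathcal F\subset B^s_{p,\infty}(\mathcal X)$ with continuous embeddings.

Besov spaces on $\mathcal X$ are defined by restriction from $\mathbb R^d$. The assumption covers the Besov spaces $B^s_{p,q}$ and the Sobolev spaces $W^{s,p}$. With $p=2$ and $s=\nu+d/2$, it covers the reproducing kernel Hilbert space of the Matérn kernel. With $p=\infty$, it covers the Hölder space $\mathcal C^s$ of functions whose derivatives of order $\lceil s\rceil-1$ are $(s-\lceil s\rceil+1)$-Hölder. In particular, $\mathcal C^1$ denotes the Lipschitz functions.

**Definition 1** ([Chr72, HSY92]). A Borel property holds for *almost every* $f\in\mathcal F$ if there is a random element $V$, with values in a compact subset of $\mathcal F$, such that for every $f_0\in\mathcal F$ the function $f_0+V$ has the property almost surely.

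It suffices to find a separably valued $V$, since one can condition it on a compact set. In finite dimension the definition means Lebesgue-almost everywhere. In general, such properties hold on dense sets and are stable under translations and countable intersections.

We set $\sigma=s-d/p$ and $s_k=\sigma+k/p$ for $0\le k\le d$. The cube has $3^d$ closed faces, including its vertices and itself. For a face $\Phi$, let $G_j(\Phi)=\Phi\cap2^{-j}\mathbb Z^d$. We fix a smooth $\varphi:\mathbb R^d\to[0,1]$ equal to 1 on $[-1,1]^d$ and to 0 outside $(-2,2)^d$.

We use two standard facts [Mey92, BL76].

* **(F1)** For any integer $m$, each $f\in\mathcal F$ has a wavelet expansion $\sum_{i\ge0}\sum_lc_{i,l}\psi_{i,l}$ with $\|(c_{i,l})_l\|_{\ell^p}\le C2^{-i\sigma}\|f\|_{\mathcal F}$. For each $i$, the $\psi_{i,l}$ are supported in cubes of side $C2^{-i}$ with bounded overlap. Their derivatives of order $r\le m$ are bounded by $C2^{ir}$.
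* **(F2)** Let the functions $\psi_l$ be supported in $[-2,2]^d$, with derivatives uniformly bounded up to an integer order $r>s$. If $\rho\le1$ and the cubes $x_l+[-2\rho,2\rho]^d$ have bounded overlap, then $\|\sum_lc_l\psi_l((\cdot-x_l)/\rho)\|_{\mathcal F}\le C\rho^{-\sigma}\|c\|_{\ell^p}$.

Fact (F2) follows from the interpolation inequality $\|g\|_{B^s_{p,1}}\le C\|g\|_{L^p}^{1-s/r}\|g\|_{W^{r,p}}^{s/r}$.

### 2.1 The optimal almost-everywhere orders of magnitude of the regret

Define
$$z=\max\left\{0,\;\; d\Big(\frac1\sigma-\frac1{\min(s,1)}\Big),\;\; \max_{1\le k\le d}k\Big(\frac1\sigma-\frac1{s_k}\Big)\min(1,2-s_k)\right\},\qquad\theta=\frac{z+1}{z+2}.\tag{1}$$
The minimax exponent has the same form, with $d/\sigma>z$ in place of $z$. We have $\theta=1/2$ exactly when $p=\infty$ or $s_1\ge2$.

**Theorem 1.** *Let $\mathcal F$ be of type $(s,p)$, and assume one of the following:*

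* *(a) $z>0$;*
* *(b) $\mathcal F=\mathcal C^s$ with $s<2$;*
* *(c) $s_1\ge2$ and $\sigma>1$.*

*For any $\theta'<\theta$, no strategy satisfies $R_T(f)=O(T^{\theta'})$ for almost every $f\in\mathcal F$.*

The three cases cover all Hölder spaces and all spaces with $1<p<\infty$. The theorem says that every strategy misses the rate $T^{\theta'}$ on a non-negligible set. It does not say that almost every function is hard.

### 2.2 How to play when an exploration budget is given

The strategy of Figure 1 is a beam search down the dyadic tree, repeated at increasing accuracy. Keeping the best points of each depth goes back to [Mun11, BGV19]. Using fewer arms as the accuracy increases is an idea of [Had19].

> **Figure 1. Beam search with a budget.**
>
> *Parameters:* a horizon $T\ge3$ and a budget $B\in[\sqrt T,T]$. Put $J=\lceil\ln^2T\rceil$ and $w_n=\sqrt{6\ln T/n}$. Start with $v=-\infty$. Play stops after $T$ pulls.
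>
> *To evaluate an arm $y$ at accuracy $\varepsilon$:* pull it afresh until the average $\mu_n$ of its $n$ payoffs satisfies $\mu_n+5w_n\le v$, or until $w_n\le\varepsilon$. Its score is $\mu_n+w_n$. If $\mu_n-w_n>v$, set $v=\mu_n-w_n$ and make $y$ the incumbent.
>
> *Stages:* for $\varepsilon=1,\frac12,\frac14,\dots$ while $\varepsilon\ge1/B$, and for each face $\Phi$, take $G_0(\Phi)$ as the candidates of depth 0. Then, for $j=0,\dots,J$:
> 1. evaluate the candidates of depth $j$ at accuracy $\varepsilon$;
> 2. keep the $\lceil B\varepsilon\rceil$ with the highest scores, or all of them if there are fewer;
> 3. take as candidates of depth $j+1$ the points of $\Phi\cap(y+2^{-j-1}\{0,1\}^d)$, for all kept $y$.
>
> After the last stage, pull the incumbent.

Fix a maximizer $x^\star$ of $f$, and let $\Phi^\star$ be the face whose relative interior contains it. Define
$$x_j=2^{-j}\lfloor2^jx^\star\rfloor\in G_j(\Phi^\star),\qquad r_j=\#\{y\in G_j(\Phi^\star):\Delta(y)\le2\Delta(x_j)\}.$$
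Thus $r_j$ counts the grid points that compete with $x_j$.

**Lemma 1.** *Let $D=\max\Delta$. Let $\gamma>0$ be such that $\Delta(x_J)\le\gamma$, and $r_j\le B\gamma$ for all $j\le J$ with $\Delta(x_j)>\gamma$. Then the strategy of Figure 1 satisfies*
$$R_T(f)\le C_d(1+D)\,(B\ln^4T+\gamma T).$$

*Proof.* We may assume $1/B\le\gamma\le1$. Let $\varepsilon_0$ be the power of two in $[\gamma,2\gamma)$. With probability at least $1-2/T$, all averages satisfy $|\mu_n-f(y)|\le w_n$. The complement contributes at most $2D$, so we work on this event.

Then $v\le f^\star$ at all times, and each evaluation ends with $w_n\le\max\{\varepsilon,\Delta(y)/4\}$. The score of $y$ therefore lies between $f(y)$ and $f(y)+\max\{2\varepsilon,\Delta(y)/2\}$.

Consider the face $\Phi^\star$ in a stage $\varepsilon\ge\varepsilon_0$. Suppose that $x_j$ is a candidate and $\Delta(x_j)>2\varepsilon$. Any candidate scoring at least as much has gap at most $2\Delta(x_j)$. Since $r_j\le B\varepsilon$, the point $x_j$ is kept and $x_{j+1}$ is a candidate. Hence some $x_j$ with gap at most $2\varepsilon$ is evaluated, after which $v\ge f^\star-4\varepsilon$.

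It follows that $v\ge f^\star-8\max(\varepsilon,\varepsilon_0)$ throughout each stage $\varepsilon\le1/2$, and that the final incumbent has gap at most $4\varepsilon_0$. All pulls of arms with gap at most $16\varepsilon_0$ cost at most $32\gamma T$ together. The remaining evaluations are of three kinds.

* In the first stage, each costs at most $CD\ln T$.
* In a later stage, an arm with gap at most $16\varepsilon$ costs at most $C\ln T/\varepsilon$.
* In a later stage, an arm with gap above $16\max(\varepsilon,\varepsilon_0)$ has $v-f(y)\ge\Delta(y)/2$. Its evaluation stops once $w_n\le\Delta(y)/12$, so it costs at most $D+C\ln T/\varepsilon$.

There are at most $1+\log_2T$ stages, each with at most $6^d(J+1)\cdot2B\varepsilon$ evaluations. Summing gives the bound. ∎

The strategy also has a worst-case guarantee. Suppose $f$ takes values in $[0,1]$ and is $\alpha$-Hölder with constant $L$, where $\alpha\le1\le L$. Then $\Delta(x_j)>\gamma$ forces $r_j\le2^d(L/\gamma)^{d/\alpha}$. For large $T$, Lemma 1 gives $B+TL^{d/(\alpha+d)}B^{-\alpha/(\alpha+d)}$ up to logarithms. For $d=1$ this is the optimal trade-off of [Had19].

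## 3 Achieving the optimal regret not knowing the smoothness

We show that $r_j$ is at most about $\Delta(x_j)^{-z}$ for almost every $f$, so that the budget $T^\theta$ suffices. We then estimate $\theta$.

### 3.1 A preliminary approximation result

Let $\mathrm{osc}_m(f;x,\rho)$ be the uniform distance from $f$ to the polynomials of degree less than $m$ on $\{y\in\mathcal X:\|y-x\|\le\rho\}$.

**Lemma 2.** *Let $\Phi$ have dimension $k$, and let $m\ge1$, $\Lambda\ge1$ and $p'\in[p,\infty]$. For all $f\in\mathcal F$ and $j\ge0$,*
$$\Big(2^{-jk}\sum_{y\in G_j(\Phi)}\mathrm{osc}_m(f;y,\Lambda2^{-j})^{p'}\Big)^{1/p'}\le C(j+1)\,2^{-j\min(m,\;\sigma+k/p')}\,\|f\|_{\mathcal F},$$
*with a maximum on the left if $p'=\infty$.*

*Proof.* The left side is a seminorm, so we treat each level $i$ of (F1) separately. Take $\|f\|_{\mathcal F}=1$. The coefficients of level $i$ have $\ell^{p'}$-norm at most $C2^{-i\sigma}$.

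If $i\ge j$, we approximate by zero. Each support meets a bounded number of the balls, so these levels contribute at most $C2^{-j(\sigma+k/p')}$ in total.

If $i<j$, Taylor's formula gains a factor $2^{-(j-i)m}$, and each support meets at most $C2^{(j-i)k}$ balls. Level $i$ then contributes at most $C2^{-i(\sigma+k/p')}2^{-(j-i)m}$. Summing over $i$ concludes the proof. ∎

### 3.2 The near-optimal arms of a perturbed function

Put $A_{j,k}=j^{-3}2^{-js_k}$. The random element that we use in Definition 1 is
$$W(x)=b+a\cdot x+\sum_{j\ge1}\sum_{\Phi}\sum_{y\in G_j(\Phi)}A_{j,\dim\Phi}\;\xi_{j,\Phi,y}\;\varphi(2^j(x-y)).\tag{2}$$
Here $b$, the coordinates of $a$ and the $\xi_{j,\Phi,y}$ are independent with density $e^{-|u|}/2$.

By (F2), level $j$ has norm at most $Cj^{-3}\max_{\Phi,y}|\xi_{j,\Phi,y}|$. By a union bound, $\sup_{j,\Phi,y}|\xi_{j,\Phi,y}|/j$ has an exponential tail. So the series converges absolutely in $\mathcal F$ almost surely, $W$ is separably valued, and $\|W\|_{\mathcal F}$ has an exponential tail.

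**Lemma 3.** *Let $f=f_0+\eta W$, with $f_0$ continuous and $\eta>0$.*

1. *Let $\Phi$ have dimension $k$. Let $Z_j(\Phi)$ count the points of $G_j(\Phi)$ within distance $2^{-j}$ of $S_{\eta A_{j,k}}$. Then $\mathbb EZ_j(\Phi)\le e^25^d$.*
2. *If $\eta=1$, then $\mathbb E\,\mathrm{diam}\,S_\varepsilon\le2d\sqrt\varepsilon$.*

*Proof.* Suppose that $y$ is counted, and add 2 to $\xi_{j,\Phi,y}$. The maximum of $f$ strictly increases, so all the new maximizers lie in the support of $\varphi(2^j(\cdot-y))$. The shift changes the density by a factor at most $e^2$. Hence
$$\mathbb P(y\text{ is counted})\le e^2\,\mathbb P(\text{all maximizers lie in this support}).$$
A point lies in at most $5^d$ of these supports, which proves the first claim.

For the second claim, let $M(a_i)$ be $f^\star$ as a function of $a_i$ alone. It is convex with slopes in $[0,1]$. Its second difference $M(a_i+\delta)+M(a_i-\delta)-2M(a_i)$ therefore has integral at most $\delta^2$, and expectation at most $\delta^2/2$. For $x,x'\in S_\varepsilon$, this second difference is at least $\delta(x_i-x'_i)-2\varepsilon$. So the expected width of $S_\varepsilon$ in direction $i$ is at most $\delta/2+2\varepsilon/\delta$. Take $\delta=2\sqrt\varepsilon$. ∎

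For $\eta=1$, summing these expectations with weights $j^{-2}$ shows that, almost surely, for some $C$ and all $j\ge1$,
$$Z_j(\Phi)\le Cj^2,\qquad\mathrm{diam}\,S_{2^{-j}}\le Cj^22^{-j/2}.\tag{3}$$
In particular, the maximizer is unique.

These bounds suffice when $p=\infty$. When $p<\infty$, the function may be much rougher at a few places, and its maximum may sit at one of them. The next lemma shows that a few prescribed points can attract the maximum only if the near-optimal set is small.

**Lemma 4.** *Let $u$ be continuous on $[0,1]^k$, let $Y\subset[0,1]^k$ have $M$ points, and let $\varepsilon,R>0$ and $\tau\in(0,1)$. Let $S(a)$ be the set of $\varepsilon$-optimal points of $x\mapsto u(x)+a\cdot x$. For all $a\in[-R,R]^k$ outside a set of measure at most $C_{k,R}\,\tau$,*
$$S(a)\cap Y\ne\emptyset\quad\Longrightarrow\quad\mathrm{vol}\,\mathrm{conv}\,S(a)\le C_k\,M\varepsilon^k\tau^{-k-1}.$$

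*Proof.* For $y\in Y$, let $K_y$ be the set of $a\in[-R,R]^k$ for which $y$ is both $\varepsilon$-optimal and a best point of $Y$. These sets are convex and have disjoint interiors. They cover all $a$ with $S(a)\cap Y\neq\emptyset$. Discard those of volume less than $\tau/M$, which removes measure at most $\tau$.

By John's theorem, each remaining $K_y$ contains a set $c+E$, where $E$ is a centered ellipsoid of volume at least $k^{-k}\tau/M$. Discard also the part of $K_y$ outside $(1-\tau)K_y+\tau c$. This part has volume at most $k\tau\,\mathrm{vol}\,K_y$.

Every remaining $a\in K_y$ satisfies $a+\tau E\subset K_y$. For $x\in S(a)$ and $a'\in K_y$,
$$u(x)+a\cdot x\ge u(y)+a\cdot y-\varepsilon,\qquad u(x)+a'\cdot x\le u(y)+a'\cdot y+\varepsilon.$$
Thus $(a'-a)\cdot(x-y)\le2\varepsilon$. It follows that $S(a)\subset y+(2\varepsilon/\tau)E^\circ$, where the polar ellipsoid $E^\circ$ has volume $C_k/\mathrm{vol}\,E$. ∎

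From now on, $A\lesssim A'$ means that $A\le Cj^CA'$ for all large $j$, where $C$ may depend on the realization of $f$.

**Lemma 5.** *Let $f_0\in\mathcal F$ and $f=f_0+W$. Almost surely, with $k=\dim\Phi^\star$:*

1. *there is $C$ such that $r_j\le C(j+1)^C\Delta(x_j)^{-z}$ whenever $\Delta(x_j)>0$;*
2. *if $s_k\ge2$ and $\sigma>1$, then $\Delta\lesssim4^{-j}$ on $\{x\in\Phi^\star:\|x-x^\star\|\le2^{-j}\}$.*

*Proof.* If $k=0$, then $x_j=x^\star$ and there is nothing to prove. Let $k\ge1$; it suffices to consider large $j$. Put
$$h=2^{-j},\qquad t=\min(s_k,2),\qquad e_j=\mathrm{osc}_2(f;x_j,2h).$$
Let $\varepsilon$ be the smallest power of two that is at least $\max(e_j,h^t)$. It tends to 0, so $h^2\le\varepsilon\le1$.

If $x\in\Phi^\star$ and $\|x-x^\star\|\le h$, then $2x^\star-x\in\Phi^\star$. Second differences vanish on affine functions, so
$$\Delta(x)\le\Delta(x)+\Delta(2x^\star-x)\le4e_j\le4\varepsilon.\tag{4}$$
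Hence all points counted by $r_j$ lie in $S=S_{8\varepsilon}\cap\Phi^\star$.

*A first bound.* We claim that
$$r_j^{1/k}\lesssim\varepsilon^{1/t}/h.\tag{5}$$
For $t=2$ this follows from the diameter bound in (3). For $t<2$, let $i$ be the largest integer with $A_{i,k}\ge8\varepsilon$. Then $i\le j$ and $2^{-i}\lesssim\varepsilon^{1/t}$. Moreover $r_j\le Z_i(\Phi^\star)(2^{j-i+1}+1)^k$, and (3) gives (5).

If $\sigma\ge t$, Lemma 2 with $p'=\infty$ gives $\varepsilon\lesssim h^t$. The same holds for those $j$ with $\varepsilon<2h^t$. In both situations $r_j\lesssim1$, and both claims follow. We may thus assume $\sigma<t$ and $e_j>\varepsilon/2$.

*A second bound.* For a face $\Phi$ of positive dimension and a power of two $\varepsilon'\in[h^2,1]$, consider
$$Y=\{y\in G_j(\Phi):\mathrm{osc}_2(f;y,2h)>\varepsilon'/2\}.$$
This set does not depend on $a$. Condition on everything except the coordinates of $a$ along $\Phi$, and apply Lemma 4 with accuracy $8\varepsilon'$ and $\tau=j^{-3}$. There are $2j+1$ values of $\varepsilon'$. By Borel–Cantelli on each box $[-R,R]^{\dim\Phi}$, the conclusion of Lemma 4 almost surely holds for all faces, all large $j$ and all $\varepsilon'$.

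Take $\Phi=\Phi^\star$ and $\varepsilon'=\varepsilon$, and put $\mu=(\#Y)^{1/k}$. Since $x_j\in S\cap Y$, we get $\mu\ge1$ and $\mathrm{vol}\,\mathrm{conv}\,S\lesssim(\mu\varepsilon)^k$. By (4), $S$ contains the $k$-dimensional cube $Q$ of side $h$ centered at $x^\star$. As $y$ ranges over the points counted by $r_j$, the cubes $(y+Q)/2$ lie in $\mathrm{conv}\,S$ and have disjoint interiors. Therefore
$$r_j^{1/k}\lesssim\mu\varepsilon/h.\tag{6}$$
Finally, Lemma 2 with $m=2$ and $k/p'=t-\sigma$ limits the size of $Y$:
$$\mu^{t-\sigma}\lesssim h^\sigma/\varepsilon.\tag{7}$$

*Combining the bounds.* We use (7) to eliminate $h$ from (5) and (6):
$$r_j^{1/k}\lesssim\min(\varepsilon^{1/t},\mu\varepsilon)\;\varepsilon^{-1/\sigma}\mu^{1-t/\sigma}.$$
If $t\le1$, the right side is at most $\varepsilon^{-(1/\sigma-1/t)}$. If $t>1$, its maximum over $\mu\ge1$ is reached at $\mu=1$ or at $\mu=\varepsilon^{1/t-1}$. The two values are
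$$\varepsilon^{-(1/\sigma-1)}\qquad\text{and}\qquad\varepsilon^{-(1/\sigma-1/t)(2-t)}.$$
By (1), $r_j\lesssim\varepsilon^{-z}$ in every case. Since $\Delta(x_j)\le4\varepsilon$, the first claim follows.

If $t=2$ and $\sigma>1$, then (6) and (7) give $1\le r_j^{1/k}\lesssim(h^2/\varepsilon)^{(\sigma-1)/(2-\sigma)}$. So $\varepsilon\lesssim h^2$, and (4) gives the second claim. ∎

### 3.3 A strategy in two phases

As in [BSY11], a phase of uniform exploration tunes the second phase. Almost every function is as rough as its space allows, both at its worst point and on average (compare [FJ06, GN10]). These two measurements reveal $\sigma$ and $s$.

Put $m=d+2$ and $h=2^{-j}$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors. For $y\in G_j(\mathcal X)$ with $y+mh\mathbf e_1\in\mathcal X$, define
$$D_j(y)=\sum_{l=0}^m(-1)^l\binom ml f(y+lh\mathbf e_1).$$
Let $Q_\infty$ and $Q_1$ be the maximum and the average of $|D_j(y)|$ over these points.

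> **Figure 2. The adaptive strategy.**
>
> *Parameter:* the horizon $T$. Put $j=\lfloor\log_2T/(2d+4m)\rfloor$ and $h=2^{-j}$. If $2^j<m$, skip the first phase and set $\widehat\theta=1/2$.
>
> *Pure exploration phase:*
> 1. Pull each point of $G_j(\mathcal X)$ exactly $\lceil6\cdot4^{m+1}h^{-2m}\ln T\rceil$ times. Compute $\widehat Q_\infty$ and $\widehat Q_1$ from the average payoffs.
> 2. Set $\widehat\sigma=\ln(\widehat Q_\infty+h^m)/\ln h$ and $\widehat s=\ln(\widehat Q_1+h^m)/\ln h$.
> 3. Compute $\widehat\theta$ from (1), with $\widehat\sigma$, $\widehat s$ and $(\widehat s-\widehat\sigma)/d$ in place of $\sigma$, $s$ and $1/p$. If $\widehat\sigma\le0$, set $\widehat\theta=1$.
>
> *Exploration–exploitation phase:* run Figure 1 with $B=T^{\widehat\theta}$ for the remaining rounds.

**Lemma 6.** *Let $f_0\in\mathcal F$. Almost surely, $f=f_0+W$ has the following property. There is $C$ such that, for all large $T$, with probability at least $1-2/T$ over the payoffs,*
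$$T^\theta\ln^{-C}T\le B\le T^\theta\ln^CT.$$

*Proof.* We have $|D_j(y)|\le2^m\mathrm{osc}_m(f;y,mh)$. Lemma 2, with $p'=\infty$ and with $p'=p$, gives $Q_\infty\lesssim h^{\min(\sigma,m)}$ and $Q_1\lesssim h^{\min(s,m)}$.

A bump of level $j+1$ centered at $y\in G_j(\mathcal X)$ vanishes at all other points of $G_j(\mathcal X)$. If $y$ belongs to a face of dimension $k$, conditioning on all other coefficients therefore gives
$$\mathbb P\big(|D_j(y)|\le j^{-2}A_{j+1,k}\big)\le j^{-2}.$$
Taking $y=0$ and $k=0$, Borel–Cantelli yields $h^\sigma\lesssim Q_\infty$. Taking $k=d$, Markov's inequality shows that this event occurs at half of the points or more with probability at most $2j^{-2}$. Borel–Cantelli then yields $h^s\lesssim Q_1$.

With probability at least $1-2/T$, all average payoffs are within $2^{-m-1}h^m$ of their means. Both $\widehat Q_\infty$ and $\widehat Q_1$ are then within $h^m/2$ of their targets. Thus $(\widehat\sigma,\widehat s)$ is within $O(\ln j/j)$ of $(\min(\sigma,m),\min(s,m))$.

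At this point, formula (1) takes the value $\theta$. Indeed, if $\sigma<2$ then $s<m$, and if $\sigma\ge2$ then both values equal $1/2$. The formula is locally Lipschitz on $\{0<\sigma\le s\}$. Hence $|\widehat\theta-\theta|=O(\ln\ln T/\ln T)$. ∎

We can now state the main result.

**Theorem 2.** *The strategy of Figure 2 depends only on $d$ and $T$. For every space $\mathcal F$ of every type $(s,p)$, and for almost every $f\in\mathcal F$, there is a constant $C$ such that*
$$R_T(f)\le C\,T^{\theta}\ln^CT\qquad\text{for all }T\ge3,$$
*with $\theta$ given by (1). In particular, the regret is of order at most $\sqrt T$, up to logarithms, for almost every function of each Hölder space, in every dimension.*

**Remark 1.** The doubling trick removes the dependence on $T$. By Theorem 1, knowing the space would not improve the exponent in any Hölder space, nor in any space with $1<p<\infty$.

*Proof.* Fix $f_0\in\mathcal F$ and a realization $f=f_0+W$ satisfying Lemmas 5 and 6. It suffices to consider large $T$. The first phase lasts $O(\sqrt T\ln T)$ rounds, and the failure event of Lemma 6 contributes $O(1)$.

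Outside this event, take $\gamma=T^{\theta-1}\ln^{C'}T$. Since $(1-\theta)(z+1)=\theta$, we have $B\gamma\ge\gamma^{-z}\ln^{C'-C}T$. For $C'$ large, Lemma 5 then gives $r_j\le B\gamma$ for all $j\le J$ with $\Delta(x_j)>\gamma$. Lemma 2, with $m=1$ and $p'=\infty$, gives $\Delta(x_J)\le CJ2^{-J\min(\sigma,1)}\le\gamma$. Lemma 1 now yields the bound. As $f_0$ was arbitrary, Definition 1 is satisfied. ∎

On Hölder spaces the first phase is unnecessary, and there is a finite-time statement.

**Theorem 3.** *Let $\alpha\in(0,2]$, and let $W$ be given by (2) with $(s,p)=(\alpha,\infty)$. Run the strategy of Figure 1 with $B=\sqrt T$. For all $T\ge3$, $L>0$ and $\eta\in(0,1]$,*
$$\sup_{\|f_0\|_{\mathcal C^\alpha}\le L}\mathbb E\,R_T(f_0+\eta W)\le C_{d,\alpha}\,(1+L)^2\Big(1+\frac L\eta\Big)^{d/\alpha}\sqrt T\,(\ln T)^{5+7d/\alpha}.$$
*The strategy knows none of $\alpha$, $L$ and $\eta$.*

*Proof.* With probability at least $1-T^{-2}$, the norm of $f=f_0+\eta W$ is at most $H=L+C\eta\ln T$. By Cauchy–Schwarz, the complement contributes at most $C(1+L)$.

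On this event, $\Delta(x_j)\le C'H2^{-j\alpha}$. For $\alpha>1$ this holds because the gradient along $\Phi^\star$ vanishes at $x^\star$. Let $i_0\ge0$ be the smallest integer with $2^{i_0\alpha}\ge2C'HJ^3/\eta$. For $i_0<j\le J$ we have $2\Delta(x_j)\le\eta A_{j-i_0,d}$. So, for all $j\le J$,
$$r_j\le\bar r:=C2^{i_0d}\Big(1+\sum_{i=1}^JZ_i(\mathcal X)\Big).$$
Lemma 3 gives $\mathbb E\bar r\le C(1+L/\eta)^{d/\alpha}(\ln T)^{2+7d/\alpha}$. Apply Lemma 1 with $D\le2H$ and $\gamma=\bar r/\sqrt T+C'H2^{-J\alpha}$, and take expectations. ∎

## A Proof of Theorem 1

Suppose that some strategy has $R_T(f)=O(T^{\theta'})$ for almost every $f$. Let $V$ be as in Definition 1, so that $\|V\|_{\mathcal F}\le R$ for some $R$. Fix $\theta''\in(\theta',\theta)$.

In cases (a) and (b), we build a random $f_0\in\mathcal F$ and horizons $T_n\to\infty$, depending on $V$ only through $R$. For each fixed value of $V$, they satisfy
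$$\mathbb P\big(R_{T_n}(f_0+V)\ge T_n^{\theta''}\big)\ge1/4\quad\text{for infinitely many }n.\tag{8}$$
By Fatou's lemma and Fubini's theorem, some fixed $f_0$ then has $R_T(f_0+V)\ge T^{\theta''}$ infinitely often, with positive probability over $V$. This is the desired contradiction. Case (c) is treated in Section A.4.

We use the standard testing argument for a hidden bump.

**Lemma 7.** *Let $g$ and $(g^\tau)_{\tau\in\mathcal T}$ be continuous, with $\#\mathcal T\ge8$. Suppose that the functions $g^\tau-g$ vanish outside pairwise disjoint sets $\Omega_\tau$, that $|g^\tau-g|\le C_0\varepsilon$, and that $\max g^\tau\ge\max g+\varepsilon$. For $T=\lfloor\#\mathcal T/(8C_0^2\varepsilon^2)\rfloor$, at least half of the $\tau$ satisfy $R_T(g^\tau)\ge\varepsilon T/2$.*

*Proof.* Under $g$, at least half of the sets $\Omega_\tau$ receive at most $2T/\#\mathcal T\le T/4$ pulls in expectation. For such a $\tau$, the Kullback–Leibler divergence between the histories under $g$ and $g^\tau$ is at most $1/8$. By Pinsker's inequality, $\Omega_\tau$ receives at most $T/2$ expected pulls under $g^\tau$. Every other pull costs at least $\varepsilon$. ∎

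### A.1 The construction

In (1), the terms with $s_k\le1$ are dominated by the second term. So there are two cases under (a).

* **Case I:** $z=d(1/\sigma-1/\min(s,1))$. Take $k=d$ and $\sigma<t<t'<\min(s,1)$.
* **Case II:** $z=k(1/\sigma-1/s_k)(2-s_k)$ with $1<s_k<2$. Take $1<t<t'<s_k$.

In both cases $t$ will be close to its upper limit. Under (b), take $k=d$ and $t=t'=s$, and use Case I if $s\le1$ and Case II otherwise.

Let $\Phi=[0,1]^k\times\{0\}^{d-k}$, and view $\mathbb R^k$ as a subspace of $\mathbb R^d$. For $c\in\Phi$, let $N(c)\in[0,\infty]$ be the smallest constant such that, for some vector $a(c)$,
$$|V(x)-V(c)-a(c)\cdot(x-c)|\le N(c)\,\|x-c\|^{t'}\qquad\text{for all }x\in\mathcal X.$$
In Case I we require $a(c)=0$. Telescoping the best approximations at successive dyadic scales gives $N(c)\le C\sum_{j\ge0}2^{jt'}\mathrm{osc}_m(V;c,2^{-j})$, with $m=1$ in Case I and $m=2$ in Case II. Under (a), Lemma 2 then yields
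$$\int_\Phi N\le CR.\tag{9}$$
Under (b), $N\le CR$ everywhere.

**Parameters.** The radii satisfy $\rho_0=1/20$ and $\rho_{n+1}\le\lambda\rho_n$. Step $n$ is *ordinary* if we take $\rho_{n+1}=\lambda\rho_n$. A large constant $v_0$ is fixed after $\lambda$ and before the radii.

* In Case I, let $K=1$, $U=\{0\}$, $\lambda=1/200$ and $\varepsilon_n=v_0\rho_n^t$.
* In Case II, let $K$ be a large integer and $U=K^{-1}\mathbb Z^k\cap[-1,1]^k$. Put $\lambda=(6d/K)^{1/(t-1)}$, $v_n=v_0(6d/K)^n$ and $\varepsilon_n=v_n\rho_n$.

In both cases $\lambda\le1/(200K)$, where Case II uses $t<2$. Also $\varepsilon_{n+1}\le\lambda^t\varepsilon_n$, with equality at ordinary steps.

**A random tree of bumps.** Draw the root $c_0$ uniformly in $[1/4,3/4]^k$. Independently, draw each shift $\tau_n$ uniformly in
$$\mathcal T_n=5\rho_{n+1}\mathbb Z^k\cap[0,\rho_n/(4K)]^k,$$
a set of at least 10 points. A node $c$ of level $n$ has children $c_u=c+\tau_n+\rho_nu/2$, for $u\in U$. Its *box* and its *core* are the sets of points of $\mathcal X$ within distance $2\rho_n$ and $\rho_n$ of $c$. The boxes of its children lie in its core, and they are disjoint for distinct pairs $(\tau_n,u)$.

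With $P=3d+3$, the child $c_u$ carries the bump
$$x\mapsto\varepsilon_n\,\varphi\Big(\frac{x-c_u}{\rho_{n+1}}\Big)\Big(P-\frac{|u|^2}4-\frac{u\cdot(x-c_u)}{\rho_n}\Big).$$
The last factor lies in $[0,2P]$ on the box of $c_u$. The root carries $v_0\varphi((x-c_0)/\rho_0)$.

Let $f_0$ be the sum of all bumps, minus $2v_0\sum_{i>k}x_i$. Put $g=V+f_0$, and let $g_n$ be $g$ without the bumps of levels above $n$. Then $0\le g-g_n\le C_0\varepsilon_n$, with $C_0=2P/(1-\lambda^t)$. For $v_0$ large, all maximizers of each $g_n$ lie in the box of the root.

**Choice of the radii under (a).** By (F2), the bumps of level $n+1$ have total norm at most $C\Gamma_n$, where
$$\Gamma_n=(\#U)^{(n+1)/p}\,\varepsilon_n\,\rho_{n+1}^{-\sigma}.$$
Write $\#U=\lambda^{-\beta}$. If step $n+1$ is ordinary, then $\Gamma_{n+1}\le\lambda^{t-\sigma-\beta/p}\,\Gamma_n$.

In Case I, $\beta=0$ and this exponent is positive. In Case II, $\beta\to k(t-1)$ as $K\to\infty$. For $t$ near $s_k$ and $K$ large, the exponent is then near $(k/p)(2-s_k)>0$. So $\Gamma_n$ decays geometrically along ordinary steps.

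We take all steps ordinary, except along a sparse sequence of *special* steps. At these we choose $\rho_{n+1}$ so that $\Gamma_n=n^{-2}$. Waiting long enough between special steps ensures that $\rho_{n+1}\le\lambda\rho_n$. It also ensures that $\rho_n=\lambda^{n+o(n)}$ and $\varepsilon_n=\lambda^{tn+o(n)}$ along the special steps. Then $\sum_n\Gamma_n<\infty$, so $f_0\in\mathcal F$. Along the special steps,
$$\#\mathcal T_n=\varepsilon_n^{-z'+o(1)},\qquad z'=\frac{k\,(t-\sigma-\beta/p)}{t\sigma}.\tag{10}$$
In both cases $z'$ can be made arbitrarily close to $z$.

**Choice of the radii under (b).** All steps are ordinary, so (10) holds for all $n$ with $z'=z=0$. The bumps of level $n$ have disjoint supports, and their derivatives of order $r\le2$ are bounded by $C\rho_n^{s-r}$. For $s\ne1$, splitting the sum over levels at the scale $\|x-y\|$ gives $f_0\in\mathcal C^s$. For $s=1$, at most one bump has a nonzero gradient at any point, so $f_0$ is Lipschitz.

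### A.2 The maximum follows the tree

**Lemma 8.** *Fix $V$. For each $n$ there is an event of probability at least $1/2$, determined by $c_0,\tau_0,\dots,\tau_{n-1}$, on which $\max g_{n+1}\ge\max g_n+\varepsilon_n$ for every value of $\tau_n$.*

*Proof.* Call a node $c$ of level $l$ *regular* if $N(c)\le N_0\lambda^{-l(t'-t)}$. Here $N_0$ is large and is chosen before $v_0$. Under (b), all nodes are regular. Under (a), by (9), the irregular positions at level $l$ have measure at most $CR\lambda^{l(t'-t)}/N_0$. Thanks to $c_0$, the position of each node has density at most $2^k$ on $\Phi$.

We will show, for each $l\le n$, that a given maximizer $x^\star$ of $g_n$ lies in the box of a node $c$ of level $l$ such that
$$\max_{\text{box of }c}g_l+\varepsilon_l\le g_{l+1}(c+\tau_l)\qquad\text{for every value of }\tau_l.\tag{11}$$
The case $l=n$ is the lemma. For $l<n$, (11) forces $x^\star$ into the box of a child of $c$. Otherwise we would have $g_n(x^\star)=g_l(x^\star)<g_n(c+\tau_l)$.

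*Case I.* There is one node per level. For $N_0$ large, all those of level at most $n$ are regular with probability at least $1/2$. For $v_0\ge2N_0$, we then have $|V-V(c)|\le\varepsilon_l$ on the box of the node $c$ of level $l$. Thus $g_l\le g_l(c)+\varepsilon_l$ on this box, while $g_{l+1}(c+\tau_l)\ge g_l(c)+(P-1)\varepsilon_l$. This proves (11), and we conclude by induction on $l$.

*Case II.* Here the gradient of $V$ decides which branch the maximizer follows. We must show that it does not lead to a point where $V$ is rough.

Put $w=V-2v_0\sum_{i>k}x_i$ and $\rho_{-1}=\rho_0$. Let $\nabla_l(x)$ be the vector with coordinates $(w(x+\rho_{l-1}\mathbf e_i)-w(x))/\rho_{l-1}$. The node reached by the choices $u_0,\dots,u_{l-1}$ has *slope* $b=\sum_{i<l}v_iu_i$. Call a node $c$ of level $l$ *matched* if
$$|\nabla_l(c)_i-b_i|\le v_l/2\quad(i\le k),\qquad\qquad\nabla_l(c)_i\le-v_l\quad(i>k).$$
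For $v_0$ large, the root is matched.

*Step 1: matched nodes are regular.* At most $(24d+1)^{kl}$ nodes of level $l$ have a slope within $v_l/2$ of a given vector. Indeed, once $u_0,\dots,u_{i-1}$ are chosen, $v_iu_i$ is determined up to $2v_{i+1}=12d\,v_i/K$.

We sum over the nodes and integrate over their positions. Under (a), the expected number of matched irregular nodes of level $l$ is thus at most
$$2^k(24d+1)^{kl}\,CR\,\lambda^{l(t'-t)}/N_0.$$
For $K$ and $N_0$ large, these bounds sum to at most $1/2$. We work on the event that all matched nodes of level at most $n$ are regular.

*Step 2: matched nodes satisfy (11).* Since $v_l=v_0\lambda^{l(t-1)}$, regularity gives $N(c)\rho_{l-1}^{t'-1}\le v_l/(100K^2)$ for $v_0$ large. So there is a vector $a$, within $v_l/(100K^2)$ of $\nabla_l(c)$, such that
$$|w(x)-w(c)-a\cdot(x-c)|\le\frac{\varepsilon_l}{25K^2}\qquad\text{on the box of }c.\tag{12}$$
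As $c$ is matched, we can write $a-b=v_l\omega+a''$. Here $\omega\in[-1,1]^k$, and $a''$ is orthogonal to $\mathbb R^k$ with $a''_i\le-0.99\,v_l$ for $i>k$. In particular, $a''\cdot(x-c)\le0$ on $\mathcal X$.

The sum of the bumps of levels at most $l$ is affine with gradient $-b$ on the core of $c$. On the box, it lies below this affine function. Hence
$$g_l(x)\le g_l(c)+(a-b)\cdot(x-c)+\frac{\varepsilon_l}{25K^2}\qquad\text{on the box.}\tag{13}$$
On the core, the reverse inequality holds with the sign of the last term changed. It follows that $g_l\le g_l(c)+(2d+1)\varepsilon_l$ on the box, and that $g_{l+1}(c+\tau_l)\ge g_l(c)+(P-d-1)\varepsilon_l$. This proves (11).

*Step 3: the maximizer passes to a matched child.* Let $l<n$, and let $x^\star$ lie in the box of a matched node $c$ of level $l$. By (11), $x^\star=c_u+y$ for some $u\in U$ and $\|y\|\le2\rho_{l+1}$.

Choose $u'\in U$ with $|u'-\omega|\le\sqrt d/K$. Put $y'=y$ if $\|y\|\le\rho_{l+1}$, and $y'=0$ otherwise. Then $x'=c_{u'}+y'$ lies in the core of $c_{u'}$, and $a''\cdot y\le a''\cdot y'$. The subtrees below $c_u$ and $c_{u'}$ are translates of each other and lie in the respective cores. So the bumps of levels above $l+1$ contribute at least as much at $x'$ as at $x^\star$.

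Add the bump of $c_u$, with $\varphi$ replaced by 1, to the affine part of (13). At the point $c_u+y$ the result is
$$\text{constant}-\frac{\varepsilon_l}4|u-\omega|^2+v_l(\omega-u)\cdot y+a''\cdot y,$$
where the constant depends on neither $u$ nor $y$. The inequality $g_n(x^\star)\ge g_n(x')$ therefore gives
$$\frac{\varepsilon_l}4|u-\omega|^2\le\frac{\varepsilon_l}4|u'-\omega|^2+2\sqrt d\,v_l\rho_{l+1}\big(|u-\omega|+|u'-\omega|\big)+\frac{2\varepsilon_l}{25K^2}.$$
With $X=K|u-\omega|$, this implies $X^2\le d+\frac{\sqrt d}{25}(X+\sqrt d)+\frac8{25}$. Hence $X\le2\sqrt d$.

By (12), $\|\nabla_{l+1}(c_u)-a\|\le v_l/K^2$. So the first $k$ coordinates of $\nabla_{l+1}(c_u)$ are within $v_l(2\sqrt d/K+K^{-2})\le v_{l+1}/2$ of the slope $b+v_lu$. The other coordinates are at most $-0.99\,v_l+v_l/K^2\le-v_{l+1}$. Thus $c_u$ is matched, and we conclude by induction on $l$. ∎

### A.3 End of the proof in cases (a) and (b)

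Condition on $c_0$ and on all shifts except $\tau_n$. On the event of Lemma 8, apply Lemma 7 with base function $g_n$ and $\varepsilon=\varepsilon_n$. The set $\Omega_\tau$ is the union of the boxes of level $n+1$ when $\tau_n=\tau$. With probability at least $1/4$,
$$R_{T_n}(g)\ge\varepsilon_nT_n/2,\qquad\text{where }T_n=\lfloor\#\mathcal T_n/(8C_0^2\varepsilon_n^2)\rfloor.$$
Along the steps where (10) holds, the right side is $T_n^{(z'+1)/(z'+2)+o(1)}$. Taking $z'$ close enough to $z$ proves (8).

### A.4 Case (c)

Here $\theta=1/2$. Let $f=V+W$, with $W$ given by (2) and independent of $V$. Conditioning on $W$ shows that $\mathbb P(R_T(f)>T^{\theta''})\to0$. Conditioning on $V$ shows that (3) and Lemma 5 hold almost surely. With positive probability, the maximizer $x^\star$ is interior to $\mathcal X$, because the coefficient of an interior bump can be arbitrarily large.

Put $\delta=T^{-1/4}$ and $f'(x)=f(x)+\delta(x_1-x_1^\star)$. This replaces $(a,b)$ in (2) by $(a+\delta\mathbf e_1,\,b-\delta x_1^\star)$. Since $x^\star$ does not depend on $b$, this map is a bijection that preserves Lebesgue measure. It changes the density by a factor at most $e^{2\delta}$. So $\mathbb P(R_T(f')>T^{\theta''})\to0$ as well.

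By Fatou's lemma, we can fix a realization that satisfies (3) and Lemma 5, has $x^\star$ interior, and has both regrets at most $T^{\theta''}$ for infinitely many $T$. We consider only these $T$.

By (3), $\|x-x^\star\|^2\le T^{o(1)}(\Delta(x)+1/T)$ for all $x$. The Kullback–Leibler divergence between the histories under $f$ and $f'$ is therefore at most $\delta^2T^{o(1)}(R_T(f)+1)$, which tends to 0.

Fix $\kappa>0$. By the second part of Lemma 5, for large $T$,
$$f'(x^\star+\delta^{1+\kappa}\mathbf e_1)\ge f^\star+\delta^{2+\kappa}/2.$$
On the other hand, if $\Delta(x)\le\delta^{2+4\kappa}$, then (3) gives $f'(x)\le f^\star+\delta^{2+2\kappa-o(1)}$. So every arm has gap at least $\delta^{2+4\kappa}$ under $f$ or under $f'$. The total variation distance between the two histories tends to 0, and hence
$$R_T(f)+R_T(f')\ge(1-o(1))\,\delta^{2+4\kappa}\,T=(1-o(1))\,T^{1/2-\kappa}.$$
For $\kappa<1/2-\theta''$ this is a contradiction, which completes the proof of Theorem 1. ∎
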